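\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\reslin}{\mathrm{Res}(\oplus)}
\newcommand{\IP}{\mathrm{IP}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\free}{free}

\title{A Short Proof of Exponential Lower Bounds for\\ ResLin Proofs of Nearly Quadratic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resolution over parities, $\reslin$, was introduced by Itsykson and Sokolov and extends resolution by linear algebra over $\F$. Bhattacharya and Chattopadhyay proved that a Tseitin formula on an expander, lifted with an Inner Product gadget of logarithmic size, needs $\reslin$ refutations of size $\exp(\tilde\Omega(N^{\epsilon}))$ when the depth is $O(N^{2-\epsilon})$. Here $N$ is the number of variables.

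We give a short, self-contained proof of this theorem. It uses no safe systems, closure or amortized closure, no equidistribution estimate, and no hard distribution on inputs. It rests on one operation: confine a block of variables to two values with the same gadget output, and let a linear equation choose between them. Applied at random, this operation keeps a walk in the refutation away from nodes of large codimension. Applied greedily, it lets the walk restart cheaply.
\end{abstract}

\section{Introduction}

Exponential lower bounds for resolution go back to Haken \cite{Hak85} and Urquhart \cite{Urq87}. As a step from resolution towards $\mathrm{AC}^0[2]$-Frege, Itsykson and Sokolov \cite{IS14} introduced $\reslin$, whose lines are disjunctions of linear equations over $\F$. They proved lower bounds for its tree-like version.

Lower bounds for regular proofs followed \cite{EGI24,BCD24}. Alekseev and Itsykson \cite{AI25} then handled all proofs of depth $O(N\log\log N)$, and Efremenko and Itsykson \cite{EI25} reached depth $O(N\log N)$. Bhattacharya and Chattopadhyay \cite{BC25} extended the range to nearly quadratic depth. We give a new proof of their main theorem, in the following form.

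\begin{theorem}\label{thm:main}
Let $\Phi$ be the Tseitin contradiction on an $(m,d,\lambda)$-expander with $\lambda<0.95$ and $m$ odd, and let $n=md/2$ be sufficiently large. Let $b\ge 6$ be even and let $\Psi=\Phi\circ\IP_b$, a formula on $N=nb$ variables. Every $\reslin$ refutation of $\Psi$ of size $s$ and depth $D$ satisfies
\[
D\cdot\log(2s)=\Omega(n^2),
\]
with an absolute implied constant. In particular, let $\eta,\epsilon>0$ be constants and let $b$ be $(4+\eta)\log n$ rounded to an even integer. Then every refutation of depth $O(N^{2-\epsilon})$ has size $\exp(\Omega(N^{\epsilon}/\log^2N))$.
\end{theorem}

The proof uses only elementary linear algebra and a union bound. It imports no lemma from earlier work.

\subsection{Brief Overview of the Technique}

We follow the plan of random walks with restarts from \cite{AI25}. A refutation is a DAG whose nodes carry affine spaces. In one round we walk for $\Omega(n)$ steps, avoiding the axioms, and stop at a node whose space has codimension $O(\log s)$. We then make this node the new root, at the price of fixing $O(\log s)$ variables of $\Phi$. We can afford $\Omega(n/\log s)$ rounds, which gives a path of length $\Omega(n^2/\log s)$.

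Two things need proof: that the walk can end at a node of small codimension, and that such a node can be made the root cheaply. Here each is a short induction, Lemma~\ref{lem:fool} and Lemma~\ref{lem:cert} respectively. They give the following lifting theorem.

\begin{theorem}[Informal version of Theorem~\ref{thm:lift}]
Suppose that $\Phi$ needs resolution width $w$, and that $g$ is a constant-size gadget which is not constant on any affine subspace of codimension $2$. Then $\reslin$ refutations of $\Phi\circ g$ of size $s$ have depth $\Omega(w^2/\log s)$.
\end{theorem}

\subsection{Related Work}

Two other proofs of Theorem~\ref{thm:main} are known to us. Byramji and Impagliazzo \cite{BI25b} lift the distributional hardness notion of \cite{BC25} with constant-size gadgets; the two papers were merged in \cite{BBCI26}. We take from them the idea of restarting by an affine restriction that consumes few blocks.

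The closest work, and the simplest earlier proof we know, is that of Itsykson, Podolskii and Shekhovtsov \cite{IPS26}, which improves on Itsykson and Knop \cite{IK26}. They lift resolution width $w$ to depth $\Omega(w^2/\log s)$ for every $1$-stifling gadget. With the width bound of Ben-Sasson and Wigderson \cite{BW01}, this implies Theorem~\ref{thm:main}. The insight that a width strategy can drive the walk, in place of a distribution on inputs, is theirs. Their theorem also covers gadgets that ours does not, such as majority on three bits. So we claim no new bound, only a simpler proof.

To our knowledge, all these proofs rely on the theory of safe linear systems and closures begun in \cite{EGI24} and extended in \cite{EI25}. Our contribution is to do without it, using the random move of Section~\ref{sec:fool} and the greedy procedure of Section~\ref{sec:cert}. Spending one block per parity query comes from lifting theorems for parity decision trees \cite{CMSS23,BK23}, which have randomized versions \cite{PS25,BI25a}. Lemma~\ref{lem:fool} can be seen as an adaptive form of the fooling lemma of \cite{BCD24}. The strategy for Tseitin formulas in Section~\ref{sec:tseitin} is standard.

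\paragraph{Very recent work.}
Braun \cite{Bra26} and Pang \cite{Pan26} prove exponential lower bounds for $\reslin$ with no depth restriction. Both go through polynomial calculus degree over $\F$, so their results do not apply to $\Psi$. Indeed, the vertex constraints of $\Psi$ are quadratic equations that sum to $0=1$, and this gives a refutation of degree $O(db)$.

\section{Preliminaries}

\subsection{General Notation}

\begin{itemize}
\item Logarithms are to base $2$.
\item For a partial assignment $\rho\in\{0,1,*\}^n$, let $\fix(\rho)$ and $\free(\rho)$ be the sets of assigned and unassigned indices, and let $|\rho|=|\fix(\rho)|$. We write $\rho\subseteq\tau$ if $\tau$ extends $\rho$. We write $\rho[i\mapsto\sigma]$ for the extension that gives a free index $i$ the value $\sigma$.
\item Affine spaces are over $\F$ and may be empty. For affine spaces $X\ne\emptyset$ and $A$, put
\[
\codim_X(A)=\dim X-\dim(A\cap X),
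\]
with value $\infty$ if $A\cap X=\emptyset$. Thus $\codim_X(A)=0$ exactly when $X\subseteq A$.
\item A \emph{parity decision tree} (PDT) is a decision tree that queries affine functions of its input.
\end{itemize}

\subsection{Resolution over Parities}

A \emph{linear clause} is a disjunction of affine equations over $\F$. The system $\reslin$ has two rules. \emph{Resolution} derives $C\vee C'$ from $C\vee[\ell=0]$ and $C'\vee[\ell=1]$. \emph{Weakening} derives from $C$ any linear clause that $C$ implies. A refutation derives the empty clause from the clauses of a CNF. Its \emph{size} is the number of lines. Its \emph{depth} is the largest number of resolution steps on a path from the empty clause.

Let $\Phi$ be a CNF on $n$ variables and let $g:\F^b\to\F$ be a gadget. A point $x\in(\F^b)^n$ consists of \emph{blocks} $x_1,\dots,x_n$, and we put $G(x)=(g(x_1),\dots,g(x_n))$. The lifted CNF $\Phi\circ g$ is built as follows. For each clause $C$ of $\Phi$, and each assignment to the blocks of its variables whose image under $g$ falsifies $C$, it has one clause excluding that assignment.

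\begin{definition}
An \emph{affine DAG for $(\Phi,g)$} is a rooted DAG with an affine space $A_v\subseteq(\F^b)^n$ at each node $v$. The root carries the whole space. Each node is of one of three kinds.
\begin{enumerate}
\item A \emph{query node} $v$ has an affine function $\ell$ and children $v_0,v_1$, with $A_v\cap\{\ell=c\}\subseteq A_{v_c}$ for $c\in\F$.
\item A \emph{weakening node} $v$ has one child $u$, with $A_v\subseteq A_u$.
\item A \emph{leaf} $v$ has a clause of $\Phi$ that is falsified by $G(x)$ for all $x\in A_v$.
\end{enumerate}
The \emph{length} of a path is the number of queries made along it. The \emph{depth} of the DAG is the largest length of a path from the root.
\end{definition}

A refutation of $\Phi\circ g$ becomes an affine DAG of the same size and depth when each line is replaced by the set of points that falsify it. A point $x\in A_v$ defines a path from $v$, by answering each query $\ell$ with $\ell(x)$. We have $x\in A_u$ for every node $u$ on this path.

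\subsection{Lifted Spaces and Moves}

We need one property of the formula and one of the gadget.

\begin{definition}\label{def:ext}
Let $w$ be a positive integer. A nonempty set $P\subseteq\{0,1,*\}^n$ is \emph{$w$-extendable for $\Phi$} if the following hold.
\begin{enumerate}
\item No $\rho\in P$ falsifies a clause of $\Phi$.
\item If $\rho\subseteq\tau$ and $\tau\in P$, then $\rho\in P$.
\item If $\rho\in P$, $|\rho|<w$ and $i\in\free(\rho)$, then $\rho[i\mapsto\sigma]\in P$ for some $\sigma\in\F$.
\end{enumerate}
\end{definition}

Such sets characterize resolution width \cite{AD08}, though we do not use this fact.

\begin{definition}
A gadget $g:\F^b\to\F$ with $b\ge3$ is a \emph{disperser} if it takes both values on every affine subspace of codimension $2$, and hence on every affine hyperplane.
\end{definition}

From here to the end of Section~\ref{sec:lift}, $g$ is a disperser on $b$ bits and $P$ is $w$-extendable for $\Phi$.

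\begin{definition}
An affine space $X\subseteq(\F^b)^n$ is a \emph{$\rho$-space} if
\begin{enumerate}
\item $g(x_i)=\rho(i)$ for all $x\in X$ and $i\in\fix(\rho)$, and
\item every assignment to the blocks in $\free(\rho)$ extends to exactly one point of $X$.
\end{enumerate}
\end{definition}

The whole space is a $\rho$-space for the empty assignment $\rho$. In general, the free blocks are coordinates on a $\rho$-space $X$. So if an affine function $\ell$ is not constant on $X$, then on $X$ we can write
\[
\ell(x)=\alpha(x_i)+(\text{an affine function of the other free blocks}),
\]
where $i\in\free(\rho)$ and $\alpha$ is a nonzero linear form on $\F^b$. Take the least such $i$, and call $(i,\alpha)$ the \emph{pivot} of $\ell$ on $X$.

\begin{definition}
In this situation, a \emph{$\sigma$-move} is a triple $(a,a',c)\in\F^b\times\F^b\times\F$ with $g(a)=g(a')=\sigma$ and $\alpha(a)\ne\alpha(a')$. Its \emph{result} is
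\[
X[a,a',c]=\{x\in X:\ x_i\in\{a,a'\},\ \ell(x)=c\}.
\]
\end{definition}

There are at most $2^{2b+1}$ such triples. There is at least one for each $\sigma$, since $g$ takes the value $\sigma$ on both hyperplanes $\alpha=0$ and $\alpha=1$.

\begin{lemma}\label{lem:move}
The result of a $\sigma$-move is a $\rho[i\mapsto\sigma]$-space, of dimension $\dim X-b$.
\end{lemma}

\begin{proof}
The result is an affine space because $\{a,a'\}$ is an affine line, and $g(x_i)=\sigma$ holds on it. Once the other free blocks are assigned, exactly one of the choices $x_i=a$ and $x_i=a'$ gives $\ell(x)=c$.
\end{proof}

\section{A More Detailed Overview}

\paragraph{The walk.}
We hold a $\rho$-space $X$ inside the space of the current node, with $\rho\in P$. A query that is not constant on $X$ is answered by a move. The set $P$ dictates the gadget value $\sigma$, so the walk never meets a leaf. A move adds $b$ equations to $X$. If these were predictable, the walk could be led to a node that records many of them. We therefore choose the move at random. Whenever some move lowers the codimension of a space $A$, another move misses $A$ altogether. To end inside a space of codimension $r$, the walk must pass at least $r/b$ such steps, which is exponentially unlikely.

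\paragraph{The restart.}
The walk uses up many blocks, and we want most of them back. Suppose the final node has codimension $r$ in $X$. We return to $X$ and solve the equations of that node one at a time, by moves that keep a given point $x$. This reads and fixes at most $r$ blocks. Their gadget values must form an assignment in $P$. We ensure this by treating the reads as further queries of the same walk.

\paragraph{Organization.}
Section~\ref{sec:fool} treats the walk and Section~\ref{sec:cert} the restart. Section~\ref{sec:lift} combines them into the lifting theorem. Section~\ref{sec:tseitin}, which can be read on its own, treats Tseitin formulas. Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

\section{Fooling Lemma}\label{sec:fool}

Put $\delta=1/(b\,2^{2b+1})$, so that $1-2^{-2b-1}\le 2^{-\delta b}$. The main result of this section is the following.

\begin{lemma}[Fooling Lemma]\label{lem:fool}
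Let $X$ be a $\rho$-space with $\rho\in P$, and let $T$ be a PDT of depth at most $w-|\rho|$. There is a random pair $(\tau,Z)$ with the following properties.
\begin{enumerate}
\item In every outcome, $\rho\subseteq\tau\in P$, the set $Z\subseteq X$ is a $\tau$-space, and all points of $Z$ follow the same path in $T$.
\item For every affine space $A$, we have $\Pr[Z\subseteq A]\le 2^{-\delta\codim_X(A)}$.
\end{enumerate}
\end{lemma}

We first analyze a single move.

\begin{lemma}\label{lem:step}
Let $\ell$ have pivot $(i,\alpha)$ on a $\rho$-space $X$, let $\sigma\in\F$, and let $A$ be an affine space. If the result $X'$ of some $\sigma$-move has $\codim_{X'}(A)<\codim_X(A)$, then the result of some $\sigma$-move is disjoint from $A$.
\end{lemma}

\begin{proof}
Let $X'=X[a,a',c]$. Since $\codim_{X'}(A)$ is finite, $X'$ meets $A\cap X$. The affine hull of these two spaces therefore has dimension
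\[
\dim X'+\dim(A\cap X)-\dim(A\cap X')=\codim_{X'}(A)+\dim(A\cap X)<\dim X.
\]
So some nonconstant affine function $\varphi$ on $X$ vanishes on both $X'$ and $A\cap X$. It suffices to find a $\sigma$-move on whose result $\varphi$ is identically $1$.

Inside $X$, the space $X'$ is defined by $\ell+c=0$ and the equations of the line $x_i\in\{a,a'\}$. As $\varphi$ vanishes on $X'$, it is a linear combination of these equations. That is,
\[
\varphi(x)=\beta\cdot(\ell(x)+c)+\psi(x_i),
\]
where $\beta\in\F$ and $\psi$ is an affine function on $\F^b$ with $\psi(a)=\psi(a')=0$.

If $\beta=1$, the move $(a,a',c+1)$ works.

If $\beta=0$, then $\psi$ is not constant. Its linear part is not $\alpha$ either, since $\alpha(a)\ne\alpha(a')$. Hence $\{\psi=1,\ \alpha=0\}$ and $\{\psi=1,\ \alpha=1\}$ are affine subspaces of codimension $2$. Because $g$ is a disperser, they contain points $a_0$ and $a_1$, respectively, with $g(a_0)=g(a_1)=\sigma$. The move $(a_0,a_1,c)$ works.
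\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fool}]
We use induction on the depth of $T$. If $T$ makes no query, take $(\tau,Z)=(\rho,X)$. Then $Z\subseteq A$ only when $\codim_X(A)=0$, so property 2 holds.

Otherwise let $\ell$ be the first query. If $\ell$ is constant on $X$, apply the induction hypothesis to the subtree for that answer. If not, let $(i,\alpha)$ be its pivot. Since $|\rho|<w$, we can fix $\sigma$ with $\rho[i\mapsto\sigma]\in P$. Choose a $\sigma$-move $(a,a',c)$ uniformly at random, and let $X'$ be its result. By Lemma~\ref{lem:move}, the induction hypothesis applies to $X'$, $\rho[i\mapsto\sigma]$ and the subtree for the answer $c$. Draw $(\tau,Z)$ from it. Property 1 is immediate.

For property 2, fix $A$ and let $r=\codim_X(A)$. We may assume that $r$ is finite, as otherwise $Z\subseteq A$ is impossible. By induction,
\[
\Pr[Z\subseteq A]\le\mathbb{E}\big[2^{-\delta\codim_{X'}(A)}\big].
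\]
If every $\sigma$-move has $\codim_{X'}(A)\ge r$, we are done. Otherwise, by Lemma~\ref{lem:step}, $X'$ is disjoint from $A$ with probability at least $2^{-2b-1}$, and then contributes $0$. Every move has $\codim_{X'}(A)\ge r-b$, because $\dim X'=\dim X-b$. Hence
\[
\Pr[Z\subseteq A]\le(1-2^{-2b-1})\,2^{-\delta(r-b)}\le2^{-\delta r}.\qedhere
\]
\end{proof}

\section{Certificate Lemma}\label{sec:cert}

The next lemma does the job that closure does in earlier proofs.

\begin{lemma}[Certificate Lemma]\label{lem:cert}
Let $X$ be a $\rho$-space and let $A$ be an affine space with $r=\codim_X(A)$ finite. There is a deterministic procedure that, given access to $x\in A\cap X$, adaptively reads at most $r$ blocks of $x$ and outputs a $\rho'$-space $Y\subseteq A\cap X$. Here $\rho'$ is $\rho$ extended by $i\mapsto g(x_i)$ for each block $i$ that was read.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, output $X$. Otherwise, take a defining equation $\ell=c$ of $A$ such that $\ell$ is not constant on $X$, and let $(i,\alpha)$ be its pivot. Read $a=x_i$. Since $g$ takes both values on the hyperplane $\alpha=\alpha(a)+1$, we can pick $a'$ there with $g(a')=g(a)$.

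By Lemma~\ref{lem:move}, $X'=X[a,a',c]$ is a $\rho[i\mapsto g(a)]$-space, and it contains $x$. The space $A\cap X$ has codimension $r-1$ in $X\cap\{\ell=c\}$, and the latter contains $X'$. So $\codim_{X'}(A)\le r-1$. Continue with $X'$.
\end{proof}

\section{Lifting Extendability to Depth}\label{sec:lift}

\begin{theorem}\label{thm:lift}
Let $g$ be a disperser on $b$ bits, and let $\Phi$ have a $w$-extendable set $P$, where $w\ge2(b+1)$. Every affine DAG for $(\Phi,g)$ with $s$ nodes has depth at least
\[
\frac{\delta\,w^2}{8(b+1)\log(2s)}.
\]
\end{theorem}

Fix such a DAG, and put
\[
t=\Big\lfloor\frac{w}{2(b+1)}\Big\rfloor,\qquad k=\frac{\log(2s)}{\delta}.
\]
A \emph{position} is a triple $(v,\rho,X)$, where $v$ is a node, $\rho\in P$, and $X\subseteq A_v$ is a $\rho$-space.

The node of a position is never a leaf. Indeed, every clause of $\Phi$ has a literal that $\rho$ satisfies or leaves free. As $g$ is not constant, $G(x)$ satisfies this literal for some $x\in X$.

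The following lemma performs one round.

\begin{lemma}\label{lem:round}
Let $(v,\rho,X)$ be a position with $|\rho|\le w/2$. There is a position $(u,\rho',Y)$ with $|\rho'|\le|\rho|+k$, and a path of length $t$ from $v$ to $u$.
\end{lemma}

\begin{proof}
Define a PDT $T$ that acts on $x\in X$ in two stages. (It stops at any tree node that no point of $X$ reaches.)
\begin{enumerate}
\item Follow the path of $x$ from $v$ until $t$ queries have been made or a leaf is reached. Call the final node $u$.
\item Run the procedure of Lemma~\ref{lem:cert} for $X$ and $A_u$, using $b$ queries to read a block.
\end{enumerate}
All points of $X$ that give the same answers as $x$ in the first stage lie in $A_u$. Hence $\codim_X(A_u)\le t$. So $T$ has depth at most $t+bt\le w/2\le w-|\rho|$.

Apply Lemma~\ref{lem:fool} to $T$. For each node $y$ with $\codim_X(A_y)>k$, we have $\Pr[Z\subseteq A_y]\le 1/(2s)$. By a union bound there is an outcome $(\tau,Z)$ in which $Z$ lies in no such $A_y$. Fix this outcome.

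All points of $Z$ follow the same path in $T$. They therefore reach the same node $u$, and the second stage reads the same set $I$ of blocks and returns the same $\rho'$-space $Y\subseteq A_u$. Since $Z\subseteq A_u$, we have $|I|\le\codim_X(A_u)\le k$. Thus $|\rho'|\le|\rho|+k$.

Each block $i\in I$ is constant on $Z$, so it is not free in $\tau$, and $\tau(i)=g(x_i)=\rho'(i)$ for $x\in Z$. Also $\rho\subseteq\tau$. Hence $\rho'\subseteq\tau$, which gives $\rho'\in P$. So $(u,\rho',Y)$ is a position. In particular $u$ is not a leaf, and the first stage made all $t$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The root, the empty assignment and the whole space form a position. After $j$ applications of Lemma~\ref{lem:round} we have $|\rho|\le jk$. So the lemma can be applied $\lfloor w/(2k)\rfloor+1\ge w/(2k)$ times. The resulting paths join into a path from the root of length at least $tw/(2k)$. Finally, $t\ge w/(4(b+1))$.
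\end{proof}

\section{Proving Extendability}\label{sec:tseitin}

An \emph{$(m,d,\lambda)$-expander} is a $d$-regular graph $(V,E)$ on $m$ vertices whose normalized adjacency matrix has second largest eigenvalue at most $\lambda$. The \emph{Tseitin contradiction} $\Phi$ has a variable $z_e$ for each of the $n=md/2$ edges. For each vertex $v$, it has the clauses on the edges at $v$ that express $\sum_{e\ni v}z_e\equiv1\pmod 2$. It is unsatisfiable when $m$ is odd.

\begin{theorem}\label{thm:tseitin}
If $\lambda<0.95$ and $n\ge80$, then $\Phi$ has an $\lfloor n/80\rfloor$-extendable set.
\end{theorem}

\begin{proof}
Let $\partial U$ be the set of edges leaving $U\subseteq V$. If $|U|\le m/2$, the eigenvalue bound applied to the mean-zero vector $f=1_U-|U|/m$ gives
\begin{equation}\label{eq:exp}
|\partial U|=\sum_{\{u,v\}\in E}(f(u)-f(v))^2\ge(1-\lambda)\,d\,|U|\Big(1-\frac{|U|}{m}\Big)\ge\frac{d\,|U|}{40}.
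\end{equation}

Say that $\rho$ \emph{violates} $U$ if $\partial U\subseteq\fix(\rho)$ and $\sum_{e\in\partial U}\rho(e)\not\equiv|U|\pmod2$. Let $P$ consist of the partial assignments that violate no set of size at most $m/2$. By \eqref{eq:exp}, $P$ contains the empty assignment. It is clearly closed under sub-assignments. An assignment that falsifies a clause of the vertex $v$ violates $\{v\}$, so it is not in $P$.

It remains to check extension. Let $\rho\in P$ with $|\rho|+1\le n/80=md/160$, and let $e\in\free(\rho)$. Suppose that for both $c\in\{0,1\}$, the assignment $\rho[e\mapsto c]$ violates a set $U_c$ with $|U_c|\le m/2$. Then $|\partial U_c|\le md/160$, so $|U_c|\le m/4$ by \eqref{eq:exp}. Since $\rho\in P$, we have $e\in\partial U_c$, and
\[
c+\sum_{e'\in\partial U_c\setminus\{e\}}\rho(e')\equiv|U_c|+1\pmod 2\qquad(c=0,1).
\]
Let $U=U_0\triangle U_1$. Then $|U|\le m/2$, and $\partial U=\partial U_0\triangle\partial U_1\subseteq\fix(\rho)$. Adding the two congruences gives $1+\sum_{e'\in\partial U}\rho(e')\equiv|U|\pmod 2$. So $\rho$ violates $U$, a contradiction.
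\end{proof}

\section{Putting Everything Together}\label{sec:final}

Recall that $\IP_b(y,y')=\sum_{j=1}^{b/2}y_jy'_j$ for $y,y'\in\F^{b/2}$.

\begin{lemma}\label{lem:ip}
$\IP_6$ is a disperser.
\end{lemma}

\begin{proof}
Suppose $\IP_6$ is constant on $a+W$, where $W$ is a linear subspace. The expression
\[
\IP_6(a+u+v)+\IP_6(a+u)+\IP_6(a+v)+\IP_6(a)
\]
is a nondegenerate bilinear form in $u,v\in\F^6$, and it vanishes on $W\times W$. So $\dim W\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A refutation of $\Psi$ of size $s$ and depth $D$ gives an affine DAG for $(\Phi,\IP_b)$. Let $L:\F^6\to\F^b$ pad each half of its input with zeros, so that $\IP_b\circ L=\IP_6$. Apply $L$ in every block: replace each $A_v$ by its preimage, and compose each query with this map. We obtain an affine DAG for $(\Phi,\IP_6)$ with the same nodes and edges.

By Lemma~\ref{lem:ip} and Theorem~\ref{thm:tseitin}, Theorem~\ref{thm:lift} applies to this DAG with block length $6$ and $w=\lfloor n/80\rfloor$, once $n\ge1120$. It gives $D\log(2s)=\Omega(n^2)$.

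If $b=\Theta(\log n)$, then $n=\Theta(N/\log N)$. So $D=O(N^{2-\epsilon})$ forces $\log(2s)=\Omega(N^\epsilon/\log^2N)$.
\end{proof}

\begin{remark}
The paper \cite{BC25} also proves depth $\Omega(pq/\log s)$ for every $(p,p+q)$-DT-hard formula, lifted with a gadget whose Fourier coefficients are small. This is not needed for Theorem~\ref{thm:main}, but it follows from the same argument with two changes.

\emph{The formula.} DT-hardness provides a nonempty set $P$ satisfying items 1 and 2 of Definition~\ref{def:ext}. Moreover, from any $\rho\in P$ with $|\rho|\le p$, no decision tree of depth $q$ leaves $P$ on all inputs. So from such a $\rho$, some strategy answers $q$ adaptive queries while staying in $P$. Let this strategy choose $\sigma$ in Lemma~\ref{lem:fool}, and take $t=\lfloor q/(b+1)\rfloor$. Then Lemma~\ref{lem:round} holds whenever $|\rho|\le p$, and the depth is at least $tp/k$.

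\emph{The gadget.} Suppose all Fourier coefficients of $(-1)^g$ are at most $1/32$ in absolute value. Let $L$ be a uniformly random affine map from $\F^{11}$ to the domain of $g$, and let $f=(-1)^{g\circ L}$. Any three distinct points have independent uniform images under $L$, so
\[
\mathbb{E}_L\sum_S\hat f(S)^4=\mathbb{E}_{L,x,y,z}\big[f(x)f(y)f(z)f(x+y+z)\big]\le3\cdot2^{-11}+32^{-2}<4^{-4}.
\]
Thus, for some $L$, every $|\hat f(S)|$ is less than $1/4$. The average of $f$ on an affine subspace of codimension $2$ is a signed sum of four coefficients, so it is not $\pm1$. Hence $g\circ L$ is a disperser on $11$ bits, and we pass to it as in the proof above.
\end{remark}

\end{document}
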